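\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,mathrsfs,amssymb}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\pth}[1]{\left(#1\right)}

\title{Colouring locally sparse graphs by switching a single colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Hurley and Pirot on the number of list colourings of a graph whose neighbourhoods have average degree at most $d$. That theorem yields $\chi_\ell(G)\le(1+o(1))\Delta/\ln\frac{\Delta}{d+1}$ as $\frac{\Delta}{d+1}\to\infty$, where $\Delta$ is the maximum degree. We keep their induction, but replace the inductive step by a double count in which a vertex hands its colour to a random set of its neighbours. There is no distinction between short and long lists, no conditioning and no resampling lemma. The proof also allows slightly shorter lists, whose sizes depend only on the degree and the number of triangles at each vertex.
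\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colours. We take these sets to be finite, since infinite lists can be truncated. A \emph{proper $L$-colouring} selects a colour from each list so that adjacent vertices receive different colours. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ for which such a colouring exists whenever all lists have size at least $k$. For an induced subgraph $H$ of $G$, we write $\C(H)$ for the set of its proper $L$-colourings, so that $|\C(\varnothing)|=1$. Degrees without a subscript are taken in $G$.

Johansson \cite{Joh96} proved that $\chi_\ell(G)=O(\Delta/\ln\Delta)$ for triangle-free graphs of maximum degree $\Delta$. Molloy \cite{Mol19} lowered the leading constant to $1+o(1)$ using entropy compression, and Bernshteyn \cite{Ber19} recast his argument in terms of the Local Lemma. Graphs with few edges in each neighbourhood were treated by Alon, Krivelevich, and Sudakov \cite{AKS99}, by Vu \cite{Vu02}, and by Davies, Kang, Pirot, and Sereni \cite{DKPS20}. Hurley and Pirot \cite[Theorem~1]{HP21} then strengthened these bounds by an elementary argument, based on the counting method of Rosenfeld \cite{Ros20} (see also \cite{WW22}).

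\begin{thm}[Hurley, Pirot; 2021]\label{thm:HP}
Let $G$ have $n$ vertices and maximum degree $\Delta$, and suppose that each neighbourhood induces a subgraph of average degree at most $d$, where $\rho\coloneqq\Delta/(d+1)\ge6$. If $\ell\ge(d+1)(\ln\rho)^3$ and the list assignment $L$ satisfies
\[
|L(v)|\ge\pth{1+\frac{2}{\ln\rho}}\frac{\deg(v)}{W(\deg(v)/\ell)}
\qquad\text{for all }v\in V(G),
\]
then $|\C(G)|\ge\ell^n$.
\end{thm}

Here $W$ is the Lambert function: for $z\ge0$, $W(z)$ is the unique $w\ge0$ with $we^w=z$. The last fraction equals $\ell e^{W(\deg(v)/\ell)}$, and is read as $\ell$ when $v$ is isolated.

Martinsson \cite{Mar21} simplified the proof in the special case of the asymptotic bound on the chromatic number of triangle-free graphs. Hurley and Pirot \cite{HP23} later gave a short derivation of that case from a coupon-collector lemma, and proved the general theorem by a more technical version of the same idea. These proofs all set a threshold below which a list counts as short, set aside the neighbours with short lists, and analyse a random recolouring of the others. We show that these steps can be omitted, even when there are triangles. Our argument gives the following stronger statement, in which $t(v)$ is the number of triangles of $G$ containing $v$.

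\begin{thm}\label{thm:main}
Let $G$ be an $n$-vertex graph with a list assignment $L$, and let $\ell>0$. Suppose that for each vertex $v$ there is a real number $q(v)>0$ such that
\begin{equation}\label{eq:hyp}
q(v)\,e^{-\deg(v)/q(v)}\ge\ell
\qquad\text{and}\qquad
|L(v)|\ge q(v)+\frac{\deg(v)+2t(v)}{\ell}.
\end{equation}
Then, for every induced subgraph $H$ of $G$ and every $v\in V(H)$,
\begin{equation}\label{eq:star}\tag{$\star$}
|\C(H)|\ \ge\ q(v)\,e^{-\deg_H(v)/q(v)}\,|\C(H\setminus v)|\ \ge\ \ell\,|\C(H\setminus v)|.
\end{equation}
In particular, $|\C(G)|\ge\ell^n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:HP} from Theorem~\ref{thm:main}]
Given $v$, put $w\coloneqq W(\deg(v)/\ell)$ and $q(v)\coloneqq\ell e^w$. Then $\deg(v)=wq(v)$, so the first condition in \eqref{eq:hyp} holds with equality. As $\ln\rho>1$, we have $we^w=\deg(v)/\ell\le\rho\le\rho\ln\rho$, and so $w\le\ln\rho$. Since $2t(v)\le d\deg(v)$,
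\begin{equation}\label{eq:error}
\frac{\deg(v)+2t(v)}{\ell}\le\frac{(d+1)\,wq(v)}{\ell}\le\frac{q(v)}{(\ln\rho)^2}.
\end{equation}
The second condition follows, even with $1+1/(\ln\rho)^2$ in place of the factor $1+2/\ln\rho$.
\end{proof}

Theorem~\ref{thm:main} also gives \cite[Corollary~1]{HP21} directly, without an embedding into a regular graph.

\begin{corollary}[Hurley, Pirot; 2021]
Suppose that $G$ has maximum degree $\Delta$ and that $t(v)\le\Delta^2/f$ for all $v$, where $1\le f\le\Delta^2+1$. Then $\chi_\ell(G)\le(1+o(1))\Delta/\ln\min\{\Delta,f\}$ as $f\to\infty$.
\end{corollary}

\begin{proof}
Let $m\coloneqq\min\{\Delta,f\}$, which tends to infinity with $f$. Take $\ell\coloneqq\Delta(\ln m)^2/m$, and $q(v)\coloneqq\Delta/W(\Delta/\ell)$ for all $v$. Since $\deg(v)+2t(v)\le3\Delta^2/m$, both conditions in \eqref{eq:hyp} hold for lists of size at least
\[
\frac{\Delta}{W(m/(\ln m)^2)}+\frac{3\Delta}{(\ln m)^2}=(1+o(1))\frac{\Delta}{\ln m},
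\]
where we used $W(z)\sim\ln z$ as $z\to\infty$.
\end{proof}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, which relies on no outside result. Several of its ideas are borrowed. The Rosenfeld-type induction \eqref{eq:star} and the lists $A_c(u)$ below come from \cite{HP21}, and inequality \eqref{eq:reciprocal} is an averaged form of the bound on short lists given there. The use of $1-1/a\ge e^{-1/(a-1)}$, followed by a sum over colours, goes back to Molloy's coupon-collector estimate \cite{Mol19}. Comparing two sets by switchings is a standard technique. Our contribution is the particular switching in Lemma~\ref{lem:switch}, which is valid whatever the sizes of the lists. In Section~\ref{sec:count} we recover the finer count of colourings from \cite{HP21}, and in Section~\ref{sec:discussion} we compare the proofs.

\section{Proof of the main result}\label{sec:proof}

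Fix an induced subgraph $H$ of $G$ and a vertex $v\in V(H)$. Let $H'\coloneqq H\setminus v$ and $N\coloneqq N_H(v)$. For $u\in N$, let $d_u$ be the number of neighbours of $u$ in $N$. Given a proper $L$-colouring $c$ of $H$ or of $H'$, put
\[
A_c(u)\coloneqq L(u)\setminus c\big(N_H(u)\setminus(N\cup\{v\})\big)
\qquad\text{and}\qquad a_c(u)\coloneqq|A_c(u)|.
\]
The set $A_c(u)$ contains $c(u)$, and it does not depend on the colours of the vertices in $N\cup\{v\}$.

For $c\in\C(H')$ and $x\in L(v)$, we distinguish the vertices of $N$ that use $x$ from those that have it as an alternative:
\[
S\coloneqq\{u\in N: c(u)=x\},\qquad T\coloneqq\big\{u\in N: x\in A_c(u)\setminus\{c(u)\}\big\}.
\]
Note that $a_c(u)\ge2$ for $u\in T$. We write $y^+\coloneqq\max\{y,0\}$, and define
\[
\alpha(c,x)\coloneqq\sum_{u\in S}\frac{d_u+1}{a_c(u)},\qquad
\beta(c,x)\coloneqq\sum_{u\in T}\frac{1}{a_c(u)-1}.
\]
All sums over $(c,x)$ range over $\C(H')\times L(v)$.

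\begin{lemma}\label{lem:switch}
We have $\displaystyle|\C(H)|\ge\sum_{(c,x)}\big(1-\alpha(c,x)\big)^+e^{-\beta(c,x)}$.
\end{lemma}

\begin{proof}
Run the following experiment once for each $\sigma\in\C(H)$.
\begin{enumerate}[(i)]
\item Remove the colour $x=\sigma(v)$ from $v$.
\item Independently, switch each $u\in N$ with $x\in A_\sigma(u)$ to colour $x$ with probability $1/a_\sigma(u)$.
\item Output the resulting colouring of $H'$, proper or not, together with $x$.
\end{enumerate}
There are $|\C(H)|$ outputs in total. It therefore suffices to show that each pair $(c,x)\in\C(H')\times L(v)$ with $\alpha(c,x)<1$ is output at least $(1-\alpha(c,x))e^{-\beta(c,x)}$ times in expectation.

Fix such a pair, so that $a_c(u)>d_u+1$ for all $u\in S$. Starting from $c$, recolour the vertices $u\in S$ in turn. Give $u$ any colour of $A_c(u)$ other than $x$ and the current colours of its $d_u$ neighbours in $N$. Finally, give $v$ the colour $x$. The colouring stays proper at each step, so we obtain at least $\prod_{u\in S}(a_c(u)-d_u-1)$ distinct colourings $\sigma\in\C(H)$.

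Each of them has $A_\sigma=A_c$, so the vertices that may switch in (ii) are exactly those of $S\cup T$. The output is $(c,x)$ if all vertices of $S$ switch and no vertex of $T$ does. Hence the expected number of outputs equal to $(c,x)$ is at least
\[
\prod_{u\in S}\frac{a_c(u)-d_u-1}{a_c(u)}\ \prod_{u\in T}\pth{1-\frac1{a_c(u)}}\ \ge\ \big(1-\alpha(c,x)\big)\,e^{-\beta(c,x)}.
\]
Here we used $\prod_i(1-y_i)\ge1-\sum_iy_i$ for $y_i\in[0,1]$, and $1-1/a\ge e^{-1/(a-1)}$ for $a>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality in \eqref{eq:star} follows from \eqref{eq:hyp}. We prove the first by induction on $|V(H)|$. If $N=\varnothing$, which covers the base case, it holds because $|L(v)|\ge q(v)$.

Let $u\in N$, and group the colourings $c\in\C(H')$ by their restriction to $H'\setminus u$. Within a group the set $A_c(u)$ is fixed and contains $c(u)$, so the group has at most $a_c(u)$ members. Together with the induction hypothesis, this gives
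\begin{equation}\label{eq:reciprocal}
\sum_{c\in\C(H')}\frac1{a_c(u)}\le|\C(H'\setminus u)|\le\frac{|\C(H')|}{\ell}.
\end{equation}
For fixed $c$, the vertex $u$ lies in $S$ for at most one colour $x$, and in $T$ for at most $a_c(u)-1$ colours $x$. Moreover $\sum_{u\in N}(d_u+1)\le\deg(v)+2t(v)$. So \eqref{eq:reciprocal} and \eqref{eq:hyp} yield
\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_{(c,x)}\big(1-\alpha(c,x)\big)&\ge\Big(|L(v)|-\sum_{u\in N}\frac{d_u+1}{\ell}\Big)|\C(H')|\ge q(v)\,|\C(H')|,\\
\sum_{(c,x)}\beta(c,x)&\le|N|\,|\C(H')|.
\end{aligned}
\end{equation}
Set $w\coloneqq|N|/q(v)$. For all $\alpha,\beta\ge0$, the inequalities $e^y\ge1+y$ and $1-\alpha\le(1-\alpha)^+\le1$ give
\[
(1-\alpha)^+e^{w-\beta}\ge(1-\alpha)^+(1+w-\beta)\ge(1+w)(1-\alpha)-\beta.
\]
We sum this over all pairs $(c,x)$. By Lemma~\ref{lem:switch} and \eqref{eq:sums},
\[
e^w\,|\C(H)|\ge\big((1+w)q(v)-|N|\big)\,|\C(H')|=q(v)\,|\C(H')|.
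\]
This proves \eqref{eq:star}. Deleting the vertices of $G$ one at a time gives $|\C(G)|\ge\ell^n$.
\end{proof}

\section{A finer count of the colourings}\label{sec:count}

Bernshteyn, Brazelton, Cao, and Kang \cite{BBCK21} found an asymptotically optimal lower bound on the number of colourings of a triangle-free graph. Hurley and Pirot \cite[Theorem~3]{HP21} obtained a counterpart for locally sparse graphs by adding the vertices in a suitable order. Their ordering argument applies to \eqref{eq:star} as it stands.

\begin{corollary}\label{cor:count}
Under the hypotheses of Theorem~\ref{thm:main},
\[
|\C(G)|\ge\prod_{v\in V(G)}q(v)\,e^{-\deg(v)/(2q(v))}.
\]
\end{corollary}

\begin{proof}
Add the vertices in non-decreasing order of $q(v)$, and apply the first inequality of \eqref{eq:star} at each step. An edge $uv$ contributes $-1/\max\{q(u),q(v)\}$ to the total exponent, and this is at least $-\frac1{2q(u)}-\frac1{2q(v)}$.
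\end{proof}

To recover \cite[Theorem~3]{HP21}, let $G$ be as in Theorem~\ref{thm:HP} with no isolated vertex, and put $\lambda\coloneqq\ln\rho$ and $\ell\coloneqq(d+1)\lambda^3$. Suppose that $|L(v)|\ge(1+1/\lambda)r(v)$, where $r(v)\ge\ell e^{w_v}$ and $w_v\coloneqq W(\deg(v)/\ell)$. This is slightly weaker than the hypothesis of that theorem. Since $\lambda\ge\ln6$, we have $\lambda^{-3}+\lambda^{-2}\le\lambda^{-1}$. By \eqref{eq:error} we have $(\deg(v)+2t(v))/\ell\le r(v)/\lambda^2$, so $q(v)\coloneqq(1+1/\ell)r(v)$ satisfies \eqref{eq:hyp}. Also
\[
e^{\deg(v)/q(v)}\le e^{w_v}\le1+w_ve^{w_v}\le(1+1/\ell)\deg(v).
\]
Corollary~\ref{cor:count} now gives their bound, $|\C(G)|\ge\prod_v r(v)/\sqrt{\deg(v)}$.

\section{Discussion}\label{sec:discussion}

\subsection{Simplicity of the proof}

The proof in \cite{HP21} fixes the colouring outside $N\cup\{v\}$, and bounds the probability that a colour is missing from $N$ by a product of factors $1-1/(a_c(u)-d_u)$. Such a factor is useless when $a_c(u)\le d_u+1$, and it occurs for \emph{every} colour of $A_c(u)$. Most of that proof serves to get around this difficulty. It chooses a threshold for each neighbour, bounds the probability of falling below it, and conditions a second time on the colours of the neighbours that do. It then applies a resampling lemma to the remaining neighbours, and uses convexity twice because the number of surviving colours is random. The threshold is still present in the triangle-free proofs of \cite{Mar21,HP23}.

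In Lemma~\ref{lem:switch}, the only factor that can be damaged by a short list or by triangles at $u$ is $1-(d_u+1)/a_c(u)$. It occurs for just \emph{one} colour, namely $c(u)$. We can therefore afford to estimate it linearly, and \eqref{eq:reciprocal} bounds the total loss. The other $a_c(u)-1$ colours each contribute at most $1/(a_c(u)-1)$ to an exponent, for a total of at most $1$ with no error term. In this respect the current colour of $u$ plays the role of the blank colour in \cite{Mol19,Ber19}, but it leaves no uncoloured vertices to deal with afterwards. All neighbours are treated alike, and $\Delta$, $\rho$ and $W$ play no part in the induction.

\subsection{DP-colouring}

Hurley and Pirot remark that their theorem extends to the DP-colourings of Dvo\v r\'ak and Postle \cite{DP18}, in which the conflicting pairs of colours along an edge form an arbitrary matching between the two lists. The same holds for Theorem~\ref{thm:main}. Let $A_c(u)$ consist of the colours of $u$ that have no conflict with $c$ outside $N\cup\{v\}$, and at each $u\in N$ replace $x$ by the colour matched to it, if there is one. When recolouring $u\in S$, avoid that colour and those in conflict with its neighbours in $N$. The counts in Section~\ref{sec:proof} are unchanged, because a coloured vertex forbids at most one colour at each neighbour, and distinct colours of $v$ are matched to distinct colours of $u$.

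\end{document}
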